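\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\op}{\mathbin{\triangleright}}
\newcommand{\oa}{\mathbf a}
\newcommand{\ob}{\mathbf b}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\bi}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
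\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Cohomology of monogenic and free self-distributive structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20N02, 55N35, 20F36, 57K12}
\keywords{self-distributivity, monogenic shelves, free shelves, rack cohomology, rack space}

\begin{abstract}
Lebed computed the rack cohomology of finite shelves generated by one element. We remove the finiteness assumption. Exactly two answers occur: the cohomology with coefficients in~$A$ is~$A$ in every degree if the right powers of the generator repeat, and it vanishes above degree one otherwise. We also determine the twisted cohomology and the homotopy type of the rack space. The proof rests on a criterion for a shelf to have the same cohomology as its universal rack, which also covers all idempotent shelves. By another method, free shelves of any rank are shown to have no cohomology above degree one. In general, the reduction to racks fails as soon as there are two generators: arbitrary countable abelian groups then occur as summands of the homology, even when the universal rack is infinite cyclic.
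\end{abstract}

\maketitle

\section{Introduction}

A \bi{shelf} is a set~$S$ with an operation~$\op$ obeying the law
\[
a \op (b \op c) = (a \op b) \op (a \op c).
\]
It is a \bi{rack} if all the translations $\tau_a \colon b \mapsto a \op b$ are bijective, a \bi{spindle} if $a \op a = a$ for all~$a$, and a \bi{quandle} if both conditions hold. Every shelf has a universal morphism $\eta \colon S \to \RR(S)$ to a rack. Extending the terminology of~\cite{Leb}, we call $\RR(S)$ the \bi{rack type} of~$S$.

Our main subject is the class of \bi{monogenic shelves}, those generated by one element~$x$. The \emph{right powers} of~$x$ are $x_0 = x$ and $x_{n+1} = x \op x_n$. If they are pairwise distinct, we say that~$S$ has \bi{period} $m = \infty$. Otherwise they form an eventually periodic sequence, and the period~$m$ of~$S$ is its least eventual period. Here are the standard examples.
\begin{enumerate}
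\item The \bi{cyclic racks} $C_{0,m} = \ZZ/m\ZZ$ and $C_{0,\infty} = \ZZ$, with $a \op b = b+1$. The first is a monogenic shelf of period~$m$. In the second, $0$ generates the sub-shelf $\NN = \{0,1,\ldots\}$, of infinite period.
\item The \bi{Laver tables}, and the other finite monogenic shelves described by Dr\'apal~\cite{Dra}.
\item The \bi{free monogenic shelf}, realized by Dehornoy inside the infinite braid group~\cite{Deh94,DehBook}. Its period is infinite.
\item The \bi{shift shelf}, generated by $n \mapsto n+1$ among the injections of~$\NN$. Its period is infinite as well. Even finding a presentation for it is listed as an open problem in~\cite{DehSD}.
\end{enumerate}

The \bi{rack cohomology} of a shelf goes back to~\cite{FRS95,CJKLS}, and its twisted version to~\cite{CES}. Let~$A$ be an abelian group with an automorphism~$t$. The maps $\phi \colon S^{\times k} \to A$, $k \ge 0$, form a complex under
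\begin{align*}
(d\phi)(a_1,\ldots,a_{k+1}) = \sum_{i=1}^{k+1} (-1)^{i-1} \big(& t\,\phi(a_1,\ldots,a_{i-1},a_i \op a_{i+1},\ldots,a_i \op a_{k+1})\\
& - \phi(a_1,\ldots,a_{i-1},a_{i+1},\ldots,a_{k+1})\big).
\end{align*}
We write $H^k_t(S,A)$ for its cohomology. In the usual case $t = 1$, we write $Z^k(S,A)$, $B^k(S,A)$ and $H^k(S,A)$ for cocycles, coboundaries and cohomology. The last group is the cohomology of the \bi{rack space}~$\BB S$, which has one $k$-cube for each element of~$S^{\times k}$ \cite{FRS95,FRS07}.

Much is known for racks. Complete answers include the Betti numbers of finite racks~\cite{EG}, and the integral homology of free racks~\cite{FRS07,FGG}, of permutation racks~\cite{LS}, and of several families of connected quandles (see~\cite{Nos}). For \bi{general shelves}, the closest work to ours is Lebed's~\cite{Leb}, which continues~\cite{DL}. She proved that a shelf with a finite semigroup of translations has the cohomology of a sub-rack onto which it retracts. Using Dr\'apal's description, she deduced that $H^k(S,A) \cong A$ for all~$k$ when~$S$ is \emph{finite} and monogenic. For Laver tables and cyclic shelves she also found $Z^k$ and~$B^k$. Crans, Mukherjee and Przytycki~\cite{CMP} later treated shelves having a constant translation. In these arguments a product of translations collapses the shelf onto a rack. This is impossible for the free shelf or the shift shelf, whose translations are injective and not surjective. We know of no earlier computation of their cohomology in all degrees.

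Section~\ref{S:Cofinal} supplies a second way to collapse a shelf, through the \bi{squaring map} $\sq(a) = a \op a$. This map is in general not a shelf morphism, so it has to be applied to one coordinate at a time. In Section~\ref{S:Tame} we do so, and show that every \emph{tame} shelf has the cohomology of its rack type. Tame shelves include those treated in~\cite{Leb}, those with a constant translation, and all spindles. In Section~\ref{S:Mono} we see that they include all monogenic shelves. This gives our main result, whose proof uses no classification.

\begin{thmA}
Let~$S$ be any monogenic shelf, of period~$m$. Take an abelian group~$A$ with an automorphism~$t$, and a $k \ge 0$.
\begin{enumerate}
\item If $m < \infty$ or $k \le 1$, then $H^k(S,A) \cong A$, and more generally
\[
H^k_t(S,A) \cong \begin{cases} \ker(t-1) & \text{for even } k,\\ A/(t-1)A & \text{for odd } k. \end{cases}
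\]
If $m = \infty$ and $k \ge 2$, then $H^k(S,A) = H^k_t(S,A) = 0$.
\item One has $Z^k(S,A) \cong H^k(S,A) \oplus B^k(S,A)$. If~$S$ is finite, then $B^k(S,A) \cong A^{P_k(|S|)}$, where $P_k(z) = (z^k - z^{k \bmod 2})/(z+1)$.
\item The space~$\BB S$ is homotopy equivalent to $\Omega\Sph^2$ if $m < \infty$, and to~$\Sph^1$ if $m = \infty$.
\end{enumerate}
\end{thmA}

Free shelves on several generators are not tame. Section~\ref{S:Free} treats them by means of positive braids, and the answer is the same as for free racks.

\begin{thmB}
For the free shelf~$F$ on a set~$X$, one has $H^0(F,A) \cong A$, $H^1(F,A) \cong A^X$, and $H^k(F,A) = 0$ for all $k \ge 2$.
\end{thmB}

One might now expect every shelf to have the cohomology of its rack type. Section~\ref{S:Two} disproves this with the least possible number of generators. Below, $H_k(S)$ denotes integral rack homology. It vanishes for~$C_{0,\infty}$ when $k \ge 2$.

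\begin{thmC}
Let $A_2, A_3, \ldots$ be any countable abelian groups. There is a shelf~$S$ with two generators such that $\RR(S) \cong C_{0,\infty}$ and~$A_k$ is a direct summand of $H_k(S)$ for every $k \ge 2$.
\end{thmC}

\section{Cohomology of shelves with a cofinal sub-shelf}\label{S:Cofinal}

This section sets up the complexes used throughout, together with two homotopies.

The \emph{structure monoid}~$M_S$ of a shelf~$S$ is generated by~$S$ subject to the relations $ab = (a \op b)a$. An \emph{$S$-set} is a set with a left $M_S$-action. It is \emph{invertible} if each $a \in S$ acts bijectively. Products of $S$-sets carry the diagonal action, and a shelf morphism $S \to S'$ turns $S'$-sets into $S$-sets.

The monoid~$M_S$ acts on~$S$ by shelf endomorphisms, written $b \mapsto u \op b$. These extend letter by letter to~$M_S$, and the defining relations give
\begin{equation}\label{E:Ore}
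uv = (u \op v)\,u \qquad (u,v \in M_S).
\end{equation}
In particular, any two elements of~$M_S$ have a common left multiple. The map~$\sq$ commutes with all shelf morphisms. On a rack it is bijective, with inverse $a \mapsto \tau_a^{-1}(a)$.

For an $S$-set~$Y$, consider the usual complex $C_k(S;Y) = \ZZ[S^{\times k} \times Y]$ (see \cite{FRS07,CFLM}), with
\begin{align}
\partial(a_1,\ldots,a_k;y) = \sum_{i=1}^{k} (-1)^{i-1} \big(&(a_1,\ldots,a_{i-1},a_i \op a_{i+1},\ldots,a_i \op a_k;\, a_i y)\label{E:Bd}\\
&-(a_1,\ldots,a_{i-1},a_{i+1},\ldots,a_k;\,y)\big).\notag
\end{align}
Its homology is denoted by $H_k(S;Y)$. When~$Y$ is a point we omit it. Thus $H^\bullet(S,A)$ is the cohomology of $\Hom(C_\bullet(S),A)$. In $C_\bullet(S)$ the term $i = k$ of~\eqref{E:Bd} is zero, whence
\begin{equation}\label{E:Shift}
H_{k+1}(S) \cong H_k(S;S) \qquad (k \ge 0).
\end{equation}
For a chain~$c$, let $(a,c)$ be the chain obtained by inserting~$a$ in front of each tuple, and let $a \cdot c$ be the result of the diagonal action of~$a$. Then~\eqref{E:Bd} reads
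\begin{equation}\label{E:Rec}
\partial(a,c) = a \cdot c - c - (a,\partial c).
\end{equation}
We freely use that a quasi-isomorphism between non-negatively graded complexes of free modules is a homotopy equivalence. Such a map therefore induces isomorphisms in cohomology with any coefficients.

The first point of the next lemma is classical; compare~\cite{EG,Leb}.

\begin{lemma}\label{L:Htpy}
Let~$Y$ be an $S$-set.
\begin{enumerate}
\item The diagonal action of any $u \in M_S$ on $C_\bullet(S;Y)$ is a chain map homotopic to the identity.
\item Let $p \colon Y \to S$ be equivariant. Then $\theta \colon Y \to Y$, $y \mapsto p(y)\,y$, is equivariant, and the chain map $(\oa;y) \mapsto (\oa;\theta y)$ is homotopic to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Point~1 follows from~\eqref{E:Rec}. For Point~2, note first that
\[
\theta(ay) = (a \op p(y))\,a\,y = a\,p(y)\,y = a\,\theta(y).
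\]
Put $h(a_1,\ldots,a_k;y) = (-1)^k(a_1,\ldots,a_k,p(y);y)$. Since~$p$ is equivariant, the terms $i \le k$ of $\partial h(\oa;y)$ add up to $-h\partial(\oa;y)$. The remaining term is $(\oa;\theta y) - (\oa;y)$.
\end{proof}

\begin{definition}
A subset~$Y$ of an $S$-set~$Y'$ is \emph{$S$-cofinal} if it is $M_S$-stable and each element of~$Y'$ is sent into~$Y$ by some $u \in M_S$. A sub-shelf $S \subseteq S'$ is \emph{cofinal} if it is $S$-cofinal.
\end{definition}

By stability, finitely many elements can be treated one after another, so a single~$u$ serves for all of them.

\begin{proposition}\label{P:Cofinal}
Let~$S$ be a cofinal sub-shelf of~$S'$, possibly equal to~$S'$.
\begin{enumerate}
\item If~$Y$ is an $S$-cofinal subset of an $S'$-set~$Y'$, then $C_\bullet(S;Y) \hookrightarrow C_\bullet(S';Y')$ is a quasi-isomorphism.
\item Any morphism from~$S$ to a rack extends uniquely to~$S'$. Hence $\RR(S) \cong \RR(S')$.
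\end{enumerate}
\end{proposition}

\begin{proof}
For $a \in S$, the homotopy $c \mapsto (a,c)$ preserves $C_\bullet(S;Y)$. So~$M_S$ acts as the identity on the homology of the quotient complex. On the other hand, each element of that quotient is sent to~$0$ by some $u \in M_S$. The quotient is therefore acyclic.

Now let $f \colon S \to R$ be a morphism to a rack. Through~$f$, each $u \in M_S$ acts on~$R$ by an automorphism~$u_R$. An extension must be given by $b \mapsto u_R^{-1} f(u \op b)$, where $u \op b \in S$. This value does not change when~$u$ is replaced by a left multiple, so by~\eqref{E:Ore} it is independent of~$u$. Using the same~$u$ for two elements, one sees that the formula defines a morphism.
\end{proof}

\begin{lemma}\label{L:Image}
For any shelf~$S$, the sub-shelf $\eta(S)$ is cofinal in $\RR(S)$.
\end{lemma}

\begin{proof}
The rack $\RR(S)$ is generated by $\eta(S)$ under the operations $r \op r'$ and $\tau_r^{-1}(r')$. If $u \in M_S$ sends~$r$ to $\eta(a)$ and~$r'$ to $\eta(b)$, then~$u$ sends $r \op r'$ to $\eta(a \op b)$, and~$au$ sends $\tau_r^{-1}(r')$ to $\eta(b)$. So the elements that can be sent into $\eta(S)$ are closed under both operations.
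\end{proof}

\section{Cohomology of tame shelves}\label{S:Tame}

Translations and squaring are injective on a rack. So~$\eta$ identifies~$a$ and~$b$ whenever
\begin{equation}\label{E:Tame}
u \op \sq^n(a) = u \op \sq^n(b) \qquad \text{for some } u \in M_S,\ n \ge 0.
\end{equation}

\begin{definition}
A shelf~$S$ is \emph{tame} if, conversely, $\eta(a) = \eta(b)$ implies~\eqref{E:Tame}.
\end{definition}

Since every morphism~$f$ to a rack factors through~$\eta$, it suffices to find one such~$f$ for which $f(a) = f(b)$ implies~\eqref{E:Tame}.

\begin{theorem}\label{T:Tame}
Let~$S$ be a tame shelf, and put $R = \RR(S)$. For every invertible $R$-set~$Y$, the map $C_\bullet(S;Y) \to C_\bullet(R;Y)$ induced by~$\eta$ is a quasi-isomorphism. In particular, $H^\bullet(S,A) \cong H^\bullet(R,A)$ for every abelian group~$A$. Moreover, $\BB S \to \BB R$ is a homotopy equivalence.
\end{theorem}

Put $\overline S = \eta(S)$. We first pass from~$S$ to~$\overline S$ in a single coordinate.

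\begin{lemma}\label{L:One}
Let~$S$ be tame, and let~$Z$ be an $S$-cofinal subset of an invertible $R$-set~$Z'$. Then the surjection
\[
\pi \colon C_\bullet(S;S \times Z) \longrightarrow C_\bullet(S;\overline S \times Z)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Consider the equivariant maps
\[
\theta(b,z) = (\sq b,\, bz) \ \text{ on } S \times Z, \qquad \overline\theta(r,z) = (\sq r,\, rz) \ \text{ on } \overline S \times Z,
\]
and keep the same names for the induced chain maps. They commute with the diagonal action of~$M_S$, and $\pi\theta = \overline\theta\pi$. We need three facts.

(a) The maps~$\theta$ and $u \in M_S$ induce the identity in homology. This is Lemma~\ref{L:Htpy}, with~$p$ the first projection.

(b) The map~$\overline\theta$ induces a bijection in homology. Indeed, its formula defines an equivariant bijection of $R \times Z'$. The subset $\overline S \times Z$ is $S$-cofinal there by Lemma~\ref{L:Image}, so Proposition~\ref{P:Cofinal} applies.

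(c) Each element of $\ker\pi$ is annihilated by some $u\theta^n$. Indeed, $\ker\pi$ is spanned by the differences $(\oa;b,z) - (\oa;b',z)$ with $\eta(b) = \eta(b')$. As~$b$ acts on~$Z$ through $\eta(b)$, both~$\theta$ and~$M_S$ send such differences to such differences. Each difference is annihilated by some $u\theta^n$ by tameness, and finitely many of them can be annihilated in turn.

Let~$c$ be a cycle with $\pi c$ a boundary. As~$\pi$ is onto, $c$ is homologous to a cycle in $\ker\pi$, and so is a boundary by (a) and~(c). Thus~$\pi_*$ is injective.

Next, lift a cycle~$\overline c$ to a chain~$c$. Then $\partial c \in \ker\pi$, so some $c' = u\theta^n c$ is a cycle by~(c). By~(a),
\[
\overline\theta{}^{\,n}_*\,[\overline c] = \pi_*[c'] = \pi_*\theta^n_*[c'] = \overline\theta{}^{\,n}_*\,\pi_*[c'].
\]
By~(b), $[\overline c] = \pi_*[c']$. Thus~$\pi_*$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Tame}]
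The inclusion $C_\bullet(\overline S;Y) \hookrightarrow C_\bullet(R;Y)$ is a quasi-isomorphism by Lemma~\ref{L:Image} and Proposition~\ref{P:Cofinal}. We must show that the kernel~$N$ of the surjection $C_\bullet(S;Y) \to C_\bullet(\overline S;Y)$ is acyclic.

For $j \ge 0$, let $N^j_k$ be spanned by the differences $(\oa;y) - (\oa';y)$ in degree~$k$ such that
\[
\eta(a_i) = \eta(a'_i) \text{ for all } i, \qquad a_i = a'_i \text{ for } i \le k-j.
\]
Then $0 = N^0 \subseteq N^1 \subseteq \cdots$, and the union is~$N$. Take $j \ge 1$ and apply~\eqref{E:Bd} to such a difference. The terms with $i \le k-j$ lie in~$N^j$. The terms with $i > k-j$ leave the first $k-j$ entries untouched and have degree $k-1$, so they lie in~$N^{j-1}$. Hence the~$N^j$ are sub-complexes, and only the terms $i \le k-j$ contribute to the differential of $N^j/N^{j-1}$.

For $k < j$ one has $N^j_k = N^{j-1}_k$. For $k \ge j$, the group $N^j_k$ is the kernel of the map applying~$\eta$ to the last~$j$ entries of~$\oa$. With $Z = \overline S{}^{\times(j-1)} \times Y$, this gives
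\[
N^j_k/N^{j-1}_k \cong \ker\Big(\ZZ[S^{\times(k-j)} \times S \times Z] \longrightarrow \ZZ[S^{\times(k-j)} \times \overline S \times Z]\Big).
\]
So $N^j/N^{j-1}$ is the complex $\ker\pi$ of Lemma~\ref{L:One}, shifted by~$j$. That lemma applies with $Z' = R^{\times(j-1)} \times Y$, and shows this complex to be acyclic. Thus every~$N^j$ is acyclic, and so is their union.

Finally, $\pi_1(\BB S)$ is the group~$G_S$ with the same presentation as~$M_S$, and $C_\bullet(S;G_S)$ is the cellular complex of the universal cover. Homomorphisms from~$G_S$ to a group correspond to shelf morphisms from~$S$ to the conjugation quandle of that group. Hence~$\eta$ induces an isomorphism $G_S \cong G_R$. Take $Y = G_R$ and apply Whitehead's theorem.
\end{proof}

We now give examples. The first two recover earlier results.

\begin{example}
Suppose that some $u \in M_S$ acts on~$S$ as an idempotent map whose image~$S'$ is a rack. By~\cite{Leb}, this holds whenever the translations generate a finite semigroup. The morphism $a \mapsto u \op a$ shows that~$S$ is tame. By~\eqref{E:Tame}, every morphism to a rack identifies~$a$ with $u \op a$. So $\RR(S) \cong S'$, and our rack type agrees with that of~\cite{Leb}.
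\end{example}

\begin{example}
A shelf with a constant translation is tame, and its rack type is a point. Its homology is thus~$\ZZ$ in every degree, as was shown in~\cite{CMP}.
\end{example}

\begin{corollary}
Every spindle is tame. It therefore has the same rack cohomology as its rack type.
\end{corollary}

\begin{proof}
Write $a \equiv b$ if $u \op a = u \op b$ for some $u \in M_S$. By~\eqref{E:Ore}, the same equality then holds for~$uv$ and~$vu$, for any~$v$. So~$\equiv$ is transitive. It is a congruence because~$M_S$ acts by endomorphisms. The quotient is a spindle~$Q$ with injective translations, and it suffices to embed~$Q$ into a rack.

This is done by a known direct limit construction; compare~\cite{DKM}. For $a \in Q$, the limit of $Q \xrightarrow{\tau_a} Q \xrightarrow{\tau_a} \cdots$ is again a spindle with injective translations, and it contains~$Q$. Since $\tau_a(a) = a$, the translation by~$a$ is surjective on the limit. Doing this successively for all $a \in Q$, with unions at limit stages, gives such a spindle $Q' \supseteq Q$ with $Q \subseteq a \op Q'$ for all $a \in Q$. The union of $Q \subseteq Q' \subseteq Q'' \subseteq \cdots$ is a quandle.
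\end{proof}

\section{Cohomological aspects of monogenic shelves}\label{S:Mono}

Here we prove Theorem~A. Let~$S$ be generated by~$x$, with right powers~$x_n$ and period~$m$. The starting point is Dehornoy's absorption property~\cite{Deh94,DehBraid}: for each $a \in S$,
\begin{equation}\label{E:Abs}
a \op x_n = x_{n+1} \qquad \text{for all large } n.
\end{equation}
Indeed, it holds for~$x$. If it holds for~$a$ and~$b$, then for large~$n$
\[
(a \op b) \op x_{n+1} = (a \op b) \op (a \op x_n) = a \op (b \op x_n) = x_{n+2}.
\]

\begin{lemma}\label{L:Mono}
There is a morphism $\ell \colon S \to C_{0,m}$ with $\ell(x) = 0$ such that $\ell(a) = \ell(b)$ implies $\sq^n(a) = \sq^n(b)$ for large~$n$. Consequently~$S$ is tame, and~$\ell$ identifies $\RR(S)$ with~$C_{0,m}$.
\end{lemma}

\begin{proof}
Since~$\sq$ commutes with~$\tau_x$, one has $\sq^n(x) = x_n$. Any $a \in S$ can be written as $u \op x$, where $u \in M_S$ is a word of some length~$l$. By~\eqref{E:Abs}, for large~$n$
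\[
\sq^n(a) = u \op x_n = x_{n+l}.
\]
Now $x_{n+l} = x_{n+l'}$ holds for large~$n$ exactly when $l = l'$ in~$C_{0,m}$. So the class $\ell(a)$ of~$l$ depends on~$a$ only, and has the stated property. Clearly $\ell(a \op b) = \ell(b)+1$.

As~$\sq$ is injective on racks, every morphism from~$S$ to a rack factors uniquely through $\ell(S)$. This image is either~$C_{0,m}$ or the cofinal sub-shelf~$\NN$ of~$C_{0,\infty}$. Conclude by Proposition~\ref{P:Cofinal}.
\end{proof}

In particular, the period does not depend on the generator.

It remains to treat cyclic racks. Their untwisted homology is known~\cite{Leb,LS,FRS07}, and the maps below are modelled on the cocycles of~\cite{Leb}. We give a short proof that includes the twisted case.

Let $G = \langle t \rangle$ be infinite cyclic, and put $\Lambda = \ZZ[t^{\pm1}]$. Any shelf acts on~$G$, each element multiplying by~$t$. Then $C_\bullet(S;G)$ is a complex of free $\Lambda$-modules, and $H^\bullet_t(S,A)$ is the cohomology of $\Hom_\Lambda(C_\bullet(S;G),A)$. Let~$L$ be the complex $\Lambda \xrightarrow{t-1} \Lambda$ in degrees $1$ and~$0$. The symbol $[j]$ raises degrees by~$j$.

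\begin{lemma}\label{L:Cyclic}
The complex $E = C_\bullet(C_{0,m};G)$ admits a $\Lambda$-linear quasi-isomorphism to~$L$ if $m = \infty$, and to $\bigoplus_{s \ge 0} L[2s]$ if $m < \infty$. In each degree where the target is non-zero, this map sends $(a_1,\ldots,a_k;g)$ to~$g$ if $a_2 = a_4 = \cdots = 0$, and to~$0$ otherwise.
\end{lemma}

\begin{proof}
All elements of~$C_{0,m}$ act on~$E$ by the same map~$T$. From~\eqref{E:Rec} we get
\begin{equation}\label{E:Two}
\partial(a,b,c) = \big((b+1,Tc) - (a,Tc)\big) + \big((a,c) - (b,c)\big) + (a,b,\partial c).
\end{equation}
Define $\lambda \colon E \to L$ as the identity in degree~$0$, and by $(a,c) \mapsto c$ in degree~$1$. Define $\mu \colon E \to E[2]$ in degrees at least~$2$ by $\mu(a,b,c) = c$ if $b = 0$, and $\mu(a,b,c) = 0$ otherwise. Both maps ignore the first entry, so \eqref{E:Rec} and~\eqref{E:Two} show that they are chain maps.

If $m = \infty$, let~$Q$ be the kernel of the surjection~$\lambda$, and put $I = \ZZ$. If $m < \infty$, let~$Q$ be the kernel of the surjection $(\lambda,\mu) \colon E \to L \oplus E[2]$, and put $I = C_{0,m} \setminus \{0\}$. Set
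\[
\alpha_b(c) = (b+1,c) - (b,c), \qquad \beta_b(c) = (b+1,b,c).
\]
The map $(a,c) \mapsto c$ has kernel $\bigoplus_{b \in I} \alpha_b(E)$, and it sends $\beta_b(c)$ to $(b,c)$. Hence
\[
Q = \bigoplus_{b \in I} \big(\alpha_b(E) \oplus \beta_b(E)\big).
\]
By \eqref{E:Rec} and~\eqref{E:Two}, $\partial\alpha_b = -\alpha_b\partial$ and $\partial\beta_b = \alpha_b + \beta_b\partial$. So $\alpha_b(c) \mapsto \beta_b(c)$, $\beta_b(c) \mapsto 0$ is a contraction of~$Q$. This settles the case $m = \infty$. For $m < \infty$ it shows that $(\lambda,\mu)$ is a quasi-isomorphism. By iteration, so is $(\lambda\mu^s)_{s \ge 0}$.
\end{proof}

Theorem~\ref{T:Tame} with $Y = G$ and Lemmas \ref{L:Mono}--\ref{L:Cyclic} give an explicit form of Point~1 of Theorem~A.

\begin{theorem}\label{T:Mono}
Let~$S$ be a monogenic shelf of period~$m$. If $m = \infty$ and $k \ge 2$, then $H^k_t(S,A) = 0$. In all other cases, put
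\[
\phi_\alpha(a_1,\ldots,a_k) = \begin{cases} \alpha & \text{if } \ell(a_2) = \ell(a_4) = \cdots = 0,\\ 0 & \text{otherwise,} \end{cases} \qquad \alpha \in A.
\]
Then $\alpha \mapsto [\phi_\alpha]$ induces an isomorphism onto $H^k_t(S,A)$, from $\ker(t-1)$ if~$k$ is even, and from $A/(t-1)A$ if~$k$ is odd.
\end{theorem}

\begin{proof}[Proof of Point~2 of Theorem~A]
Setting $t = 1$ in the homotopy equivalence just obtained shows that each $H_k(S)$ is $\ZZ$ or~$0$. A complex of free abelian groups with free homology is the direct sum of its homology and of two-term complexes $D_k \xrightarrow{\ \sim\ } D_k$ in degrees $k$ and $k-1$, with~$D_k$ free. Hence $B^k(S,A) \cong \Hom(D_k,A)$ and $Z^k(S,A) \cong H^k(S,A) \oplus B^k(S,A)$.

If~$S$ is finite, then so is~$m$, and the ranks~$r_k$ of the~$D_k$ satisfy $r_0 = 0$ and $r_k + r_{k+1} + 1 = |S|^k$. The solution is $r_k = P_k(|S|)$.
\end{proof}

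For $C_{0,1}$ and~$C_{0,\infty}$, the homotopy type of the rack space is given in~\cite{FRS07}. Rack spaces of cyclic racks were also studied in~\cite{Flo}, and what we claim as new in Point~3 is the passage to all monogenic shelves.

\begin{proof}[Proof of Point~3 of Theorem~A]
By Theorem~\ref{T:Tame} we may replace~$\BB S$ by $\BB = \BB C_{0,m}$. Its fundamental group is~$G$, and its universal cover~$\widetilde\BB$ has cellular complex~$E$. If $m = \infty$, then~$\widetilde\BB$ has the homology of a point, so $\BB \simeq \Sph^1$.

Let $m < \infty$. By Lemma~\ref{L:Cyclic}, the homology of~$\widetilde\BB$ is~$\ZZ$ in even degrees and~$0$ in odd degrees. The product of cubes
\[
(\oa;t^i)\,(b_1,\ldots,b_l;t^j) = (\oa,b_1+i,\ldots,b_l+i;\,t^{i+j})
\]
is compatible with faces. It makes~$\widetilde\BB$ a topological monoid acting on~$\BB$ from the left; this is Clauwens's construction~\cite{Cla}. By~\eqref{E:Two}, $\nu = \sum_{b}(b+1,b;1)$ is a $2$-cycle. Since $\mu(\nu c) = c$, the class of~$\nu^s$ generates $H_{2s}(\widetilde\BB)$.

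By Hurewicz's theorem, $\nu$ is represented by a map $\Sph^2 \to \widetilde\BB$ based at the unit. Extend it multiplicatively to the James construction on~$\Sph^2$. The latter is homotopy equivalent to $\Omega\Sph^3$, and its homology ring is polynomial on the class of~$\Sph^2$ \cite{Jam}. The extension is thus a homology isomorphism of simply connected complexes, so $\widetilde\BB \simeq \Omega\Sph^3$.

Letting~$\widetilde\BB$ act on a loop generating $\pi_1(\BB)$ gives a map $\widetilde\BB \times \Sph^1 \to \BB$. It restricts to the covering map on the first factor and to the loop on the second, so it is bijective on all homotopy groups. Finally, $\Omega\Sph^3 \times \Sph^1 \simeq \Omega\Sph^2$ by the Hopf fibration.
\end{proof}

\begin{example}
Infinite monogenic shelves exist for every finite period too. On $\NN \sqcup \{e\}$, put $e \op n = n+1$ for $n \in \NN$, and let all other products be~$e$. This is a shelf of period~$1$ generated by~$0$. In its product with~$C_{0,m}$, the element $(0,0)$ generates an infinite shelf of period~$m$.
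\end{example}

\section{Cohomological aspects of free shelves}\label{S:Free}

Let~$F$ be the free shelf on a set~$X$. We prove Theorem~B in three steps.
\begin{description}
\item[Step 1] Show that~$F$ is a free $M_F$-set, so that only $H_\bullet(F;M_F)$ has to be computed.
\item[Step 2] Construct an exact complex from positive braids.
\item[Step 3] Use it to show that $C_\bullet(F;M_F)$ has the homology of a point.
\end{description}
The complex $C_\bullet(S;M_S)$ underlies the differential graded bialgebra of~\cite{CFLM}. Steps 2 and~3 are inspired by the $\mathcal K$-complex used for Hurwitz spaces in~\cite{EVW}; see also~\cite{RW}.

\begin{lemma}\label{L:FreeSet}
The map $p \colon M_F \times X \to F$, $(u,x) \mapsto u \op x$, is an isomorphism of $F$-sets.
\end{lemma}

\begin{proof}
Put $\xi \op \xi' = p(\xi)\,\xi'$ on $M_F \times X$. Since~$p$ is equivariant, it preserves~$\op$, and the relations of~$M_F$ then show that $M_F \times X$ is a shelf. Let $\iota \colon F \to M_F \times X$ be the morphism with $\iota(x) = (1,x)$. Then $p\iota$ is the identity, so $\iota(a \op b) = a\,\iota(b)$. The image of~$\iota$ is thus $M_F$-stable and contains all the $(1,x)$. Hence~$\iota$ is onto, and is inverse to~$p$.
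\end{proof}

For Step~2, fix $n \ge 1$. Let~$\Br_n$ be the braid group on~$n$ strands, and let~$P$ be its sub-monoid generated by $\sigma_1,\ldots,\sigma_{n-1}$. We use the following results of Garside~\cite{Gar}. The monoid~$P$ is presented by the braid relations, and~$\Br_n$ is obtained from it by inverting a central element, the full twist. Moreover, if $\alpha\sigma_i = \beta\sigma_j$ in~$P$ with $i \ne j$, then for some $\gamma \in P$
\begin{equation}\label{E:Gar}
(\alpha,\beta) = \begin{cases} (\gamma\sigma_j,\ \gamma\sigma_i) & \text{if } |i-j| \ge 2,\\ (\gamma\sigma_i\sigma_j,\ \gamma\sigma_j\sigma_i) & \text{if } |i-j| = 1. \end{cases}
\end{equation}

For $0 \le k \le n$, let $P_{>k}$ be the sub-monoid generated by the~$\sigma_j$ with $j > k$. Call a positive braid \emph{$k$-reduced} if it lies in no $P\sigma_j$ with $j > k$. The rule $\beta\sigma_j \to \beta$, $j > k$, decreases length, and it is locally confluent by~\eqref{E:Gar}. So each positive braid lies in $\beta P_{>k}$ for exactly one $k$-reduced~$\beta$. Thus~$\ZZ P$ is a free right $P_{>k}$-module, and the $k$-reduced braids form a $\ZZ$-basis of
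\[
D_k = \ZZ P \otimes_{P_{>k}} \ZZ.
\]
For $1 \le i \le k \le n$ put $\delta_{i,k} = \sigma_i\sigma_{i+1}\cdots\sigma_{k-1}$, with $\delta_{k,k} = 1$. These braids commute with~$P_{>k}$, so there are maps of left $P$-modules
\[
d \colon D_k \to D_{k-1}, \qquad \beta \mapsto \sum_{i=1}^k (-1)^{i-1}\beta\,\delta_{i,k}.
\]
For $i < j \le k$ one has $\delta_{i,k}\,\delta_{j-1,k-1} = \delta_{j,k}\,\delta_{i,k-1}\,\sigma_{k-1}$. Since $\sigma_{k-1} \in P_{>k-2}$, this gives $d^2 = 0$.

\begin{lemma}\label{L:Exact}
The complex $0 \to D_n \to \cdots \to D_0 \to 0$ is exact.
\end{lemma}

\begin{proof}
Write $\delta_k = \delta_{1,k}$. We first show that, for $\beta \in P$ and $1 \le k < n$,
\begin{equation}\label{E:Div}
\beta\delta_k \in P\sigma_k \quad \Longrightarrow \quad \beta \in P\delta_{k+1}.
\end{equation}
This is clear for $k = 1$. For $k \ge 2$, we have $\delta_k = \delta_{k-1}\sigma_{k-1}$, so~\eqref{E:Gar} gives $\beta\delta_{k-1} = \gamma\sigma_{k-1}\sigma_k$. The letters of~$\delta_{k-1}$ have indices at most $k-2$. Repeated use of~\eqref{E:Gar} therefore yields $\beta = \beta'\sigma_k$, with $\beta'\delta_{k-1} = \gamma\sigma_{k-1}$. By induction $\beta' \in P\delta_k$, which proves~\eqref{E:Div}.

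Give a basis element $\beta$ of~$D_k$ the height $\mathrm{length}(\beta) + \binom k2$. The $i$th term of~$d$ lowers the height by at least $i-1$. So the height filters our complex, and it suffices to prove exactness of the associated graded complex. The differential~$\overline d$ of the latter sends~$\beta$ to $\beta\delta_k$ if this braid is $(k-1)$-reduced, and to~$0$ otherwise. By cancellation, $\ker\overline d$ is spanned by basis elements. We check that each of them lies in the image of~$\overline d$.

For $k = 0$ the only basis element is~$1$, which is the image of $1 \in D_1$. For $k = n$ the kernel is zero, as all positive braids are $(n-1)$-reduced. Let $0 < k < n$, and let~$\beta$ be $k$-reduced with $\overline d\beta = 0$. Then $\beta\delta_k \in P\sigma_j$ for some $j \ge k$. If $j > k$, then~\eqref{E:Gar} would give $\beta \in P\sigma_j$. So $j = k$, and $\beta = \gamma\delta_{k+1}$ by~\eqref{E:Div}. The braid~$\gamma$ is $(k+1)$-reduced, because a final letter~$\sigma_i$ of~$\gamma$ with $i > k+1$ would commute with~$\delta_{k+1}$ and end~$\beta$. Hence $\beta = \overline d\gamma$.
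\end{proof}

Step~3 uses Dehornoy's \emph{braid shelf}~\cite{Deh94,DehBraid}. This is the group~$\Br_\infty$ with
\[
\alpha \op \beta = \alpha\,\sh(\beta)\,\sigma_1\,\sh(\alpha)^{-1}, \qquad \sh(\sigma_i) = \sigma_{i+1}.
\]
For any shelf~$S$, the monoid~$P$ acts on~$S^{\times n}$ from the right, with~$\sigma_i$ replacing $(a_i,a_{i+1})$ by $(a_i \op a_{i+1},a_i)$. For $S = \Br_\infty$, the shifted product $\Pi(\oa) = a_1\sh(a_2)\cdots\sh^{n-1}(a_n)$ satisfies
\begin{equation}\label{E:Pi}
\Pi(\oa \cdot \beta) = \Pi(\oa)\,\beta \qquad (\beta \in P).
\end{equation}
This identity is also Dehornoy's. It holds because $(a \op b)\sh(a) = a\sh(b)\sigma_1$, and~$\sigma_1$ commutes with the image of~$\sh^2$.

\begin{theorem}\label{T:Res}
Suppose that a shelf~$S$ admits a morphism to the braid shelf. Then $H_0(S;M_S) \cong \ZZ$, and $H_k(S;M_S) = 0$ for $k \ge 1$.
\end{theorem}

\begin{proof}
The relations of~$M_S$ preserve length. Filter $C_\bullet(S;M_S)$ by giving $(a_1,\ldots,a_k;u)$ the weight $k + \mathrm{length}(u)$. The terms in the first line of~\eqref{E:Bd} preserve the weight, and those in the second line lower it. The part of weight~$0$ is~$\ZZ$ in degree~$0$. It suffices to show that the graded part of each weight $n \ge 1$ is exact.

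Put $V = \ZZ[S^{\times n}]$. By the definition of~$M_S$, that graded part is $V \otimes_{P_{>k}} \ZZ = V \otimes_P D_k$ in degree~$k$. Since
\[
\oa \cdot \delta_{i,k} = (a_1,\ldots,a_{i-1},\ a_i \op a_{i+1},\ldots,a_i \op a_k,\ a_i,\ a_{k+1},\ldots,a_n),
\]
its differential is $1 \otimes d$. By Lemma~\ref{L:Exact}, it is exact provided that $\Tor^P_q(V,D_k) = 0$ for all $q \ge 1$ and all~$k$.

Let~$\Gamma$ be the subgroup of~$\Br_n$ generated by~$P_{>k}$. It is a braid group, obtained from~$P_{>k}$ by inverting a central element. So~$\ZZ\Gamma$ is flat over~$P_{>k}$, as is~$\ZZ P$. Changing rings twice, we get
\[
\Tor^P_q(V,D_k) \cong \Tor^{P_{>k}}_q(V,\ZZ) \cong \Tor^\Gamma_q\big(\ZZ[S^{\times n} \times_{P_{>k}} \Gamma],\ \ZZ\big).
\]
Let $f \colon S \to \Br_\infty$ be a shelf morphism. By~\eqref{E:Pi}, the formula $(\oa,g) \mapsto \Pi(f(\oa))\,g$ defines a $\Gamma$-equivariant map from $S^{\times n} \times_{P_{>k}} \Gamma$ to~$\Br_\infty$. The subgroup~$\Gamma$ acts freely on~$\Br_\infty$ by right multiplication, so it acts freely on the source too. The last $\Tor$ group therefore vanishes for $q \ge 1$.
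\end{proof}

\begin{proof}[Proof of Theorem~B]
By~\eqref{E:Shift} and Lemma~\ref{L:FreeSet}, $H_{k+1}(F) \cong \bigoplus_{X} H_k(F;M_F)$ for $k \ge 0$. Being free, $F$ maps to the braid shelf. Theorem~\ref{T:Res} thus gives $H_1(F) \cong \ZZ[X]$ and $H_k(F) = 0$ for $k \ge 2$. The universal coefficient theorem finishes the proof.
\end{proof}

\begin{remark}
Theorem~B concerns constant coefficients only. For $|X| \ge 2$ we have not decided whether~$\BB F$ is homotopy equivalent to a wedge of circles, as the space of a free rack is~\cite{FRS07}.
\end{remark}

\section{Cohomological aspects of shelves with two generators}\label{S:Two}

To prove Theorem~C, we build a large shelf~$W$ carrying the homology of a given group, and then find a cofinal sub-shelf with two generators. The construction is an equivariant variation on Dehornoy's injection shelves~\cite{DehBook,DehSD}.

Let~$\Gamma$ be a group generated by $\gamma_1,\gamma_2$, and let~$K$ be any subgroup. Let~$U$ be the free right $\Gamma$-set with basis $e_0,e_1,\ldots$ Denote by~$J$ the monoid of equivariant injections $f \colon U \to U$ such that, for some~$d$, one has $f(e_i) = e_{i+d}$ for all large~$i$. The number $d = \deg f \ge 0$ counts the $\Gamma$-orbits missed by~$f$. We name some elements of~$J$:
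\begin{itemize}
\item $z$ sends~$e_i$ to~$e_{i+1}$ for all~$i$;
\item $s$ fixes~$e_0$, and sends~$e_i$ to~$e_{i+1}$ for $i \ge 1$;
\item for $p,q \in U$ in distinct orbits, $(p\ q)$ exchanges~$p$ and~$q$ and fixes the other orbits pointwise;
\item for $\gamma \in \Gamma$, the unit~$\widehat\gamma$ sends~$e_0$ to $e_0\gamma$ and fixes the other~$e_i$.
\end{itemize}

For $f,g \in J$, let $f * g \in J$ be $fgf^{-1}$ on $f(U)$ and the identity elsewhere. Then $\deg(f*g) = \deg g$, and
\begin{equation}\label{E:Star}
(f*g)f = fg, \qquad (ff')*g = f*(f'*g), \qquad f*(gg') = (f*g)(f*g').
\end{equation}
The first two identities imply that~$*$ is self-distributive.

\begin{remark}
The shelf $(J,*)$ shows that a free shelf with two distinct generators $x,y$ is not tame. The elements $x \op y$ and $(x \op x) \op y$ agree in every rack. Under $x \mapsto z$, $y \mapsto (e_0\ e_1)$ they go to $(e_1\ e_2)$ and $(e_0\ e_2)$. These are distinct and fixed by~$\sq$, and the translations of $(J,*)$ are injective. So~\eqref{E:Tame} fails.
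\end{remark}

The group~$K$ acts freely on~$J$ from the right by $f \mapsto f\widehat\gamma$. Put $W = J/K$, and write $[f]$ for the class of~$f$. As $\widehat\gamma * s = s$, the map $\rho \colon W \to J$, $[f] \mapsto f*s$, is well defined. Set
\[
a \op [g] = [\rho(a)\,g].
\]
By~\eqref{E:Star}, $\rho(a \op b) = \rho(a)*\rho(b)$, and hence $\rho(a \op b)\rho(a) = \rho(a)\rho(b)$. So~$W$ is a shelf, $J$ is a $W$-set via~$\rho$, and the projection $J \to W$ is equivariant. Note that
\begin{equation}\label{E:SqW}
\rho([f])\,f = fs, \qquad \text{so that} \qquad \sq[f] = [fs].
\end{equation}

\begin{lemma}\label{L:Summand}
For $k \ge 0$, the group homology $H_k(K,\ZZ)$ is a direct summand of $H_{k+1}(W)$.
\end{lemma}

\begin{proof}
The monoid~$J$ acts on $E = C_\bullet(W;J)$ by right multiplication on the last coordinate, and this action is by chain maps. By~\eqref{E:SqW} and Point~2 of Lemma~\ref{L:Htpy}, $s$ acts by a quasi-isomorphism. Hence so does $z = (e_0\ e_1)\,s$. Since $\widehat\gamma z = z$, the action of~$z$ is a $K$-equivariant quasi-isomorphism $E \to E'$, where~$E'$ denotes~$E$ with the trivial $K$-action.

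Let~$Q$ be a free resolution of~$\ZZ$ over~$K$. As~$E$ consists of free $K$-modules, we obtain quasi-isomorphisms
\[
C_\bullet(W;W) = E \otimes_K \ZZ \ \longleftarrow\ E \otimes_K Q \ \longrightarrow\ E' \otimes_K Q = E \otimes (\ZZ \otimes_K Q).
\]
By the K\"unneth theorem, $H_0(E) \otimes H_k(K,\ZZ)$ is a direct summand of $H_k(W;W)$. The group $H_0(E)$ is free abelian on the connected components of the $W$-set~$J$, so it has~$\ZZ$ as a summand. Now use~\eqref{E:Shift}.
\end{proof}

\begin{lemma}\label{L:TypeW}
The rack type of~$W$ is~$C_{0,\infty}$.
\end{lemma}

\begin{proof}
The degree is a morphism from~$W$ onto the cofinal sub-shelf~$\NN$ of~$C_{0,\infty}$. By Proposition~\ref{P:Cofinal}, it suffices to show that any morphism~$\phi$ from~$W$ to a rack factors through it.

If $f(e_0) = f'(e_0)$ and $\deg f = \deg f'$, then $fs^n = f's^n$ for large~$n$. By~\eqref{E:SqW} and the injectivity of~$\sq$ on racks, we may therefore write $\phi[f] = \psi(f(e_0),\deg f)$ for a map~$\psi$ on $U \times \NN$. It satisfies $\sq\psi(q,d) = \psi(q,d+1)$.

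Take $q,q' \in U$. Choose $o,p$ in two distinct orbits containing neither~$q$ nor~$q'$. Some $g \in J$ of degree~$0$ sends $e_0,e_1,e_2$ to $o,p,q$. Then $g*s$ sends~$p$ to~$q$, whence
\[
\psi(o,0) \op \psi(p,d) = \psi(q,d+1) = \sq\psi(q,d).
\]
The same holds with~$q'$ in place of~$q$. So $\psi(q,d) = \psi(q',d)$.
\end{proof}

Let $w \in J$ be the unit given by
\[
w(e_0) = e_1, \quad w(e_1) = e_0, \quad w(e_2) = e_2\gamma_1, \quad w(e_3) = e_3\gamma_2, \quad w(e_i) = e_i \ \text{ for } i \ge 4.
\]

\begin{lemma}\label{L:TwoGen}
The sub-shelf~$S$ generated by $[1]$ and~$[w]$ is cofinal in~$W$.
\end{lemma}

\begin{proof}
Let $N \subseteq J$ be the sub-monoid generated by $\rho(S)$, and put
\[
\widehat N = \{\, f \in J \mid uf \in N \text{ for some } u \in N \,\} \supseteq N.
\]
Since $[v] \in S$ for all $v \in N$, it suffices to prove that $\widehat N = J$. By~\eqref{E:Star} one has $N*N \subseteq N$. This gives two rules.

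(a) If $f,f' \in \widehat N$, then $ff' \in \widehat N$. Indeed, suppose $uf = v$ and $u'f' = v'$ with $u,v,u',v' \in N$. Then $(v*u')\,u\,ff' = (v*u')\,vf' = vu'f' = vv'$.

(b) If $f,ff' \in \widehat N$, then $f' \in \widehat N$. Indeed, take $u \in N$ with $uf \in N$. By~(a), $uff' \in \widehat N$, so $(u'uf)f' \in N$ for some $u' \in N$.

The map $(s*s)*s$ fixes $e_0$ and~$e_2$, and acts by $e_1 \mapsto e_3 \mapsto e_4 \mapsto \cdots$ on the remaining basis elements. So it equals $s\,(e_1\ e_2)$. For $a = [f] \in S$, it follows that
\[
\rho\big((a \op a) \op a\big) = f*\big((s*s)*s\big) = \rho(a)\,\big(f(e_1)\ f(e_2)\big).
\]
By~(b), $(f(e_1)\ f(e_2)) \in \widehat N$. By~\eqref{E:SqW} we may take $f = s^n$ or $f = ws^n$, for any $n \ge 0$. Multiplying the resulting transpositions, we see that~$\widehat N$ contains $(e_i\ e_j)$ and $(w(e_i)\ w(e_j))$ whenever $1 \le i < j$.

In particular, $\widehat N$ contains $(e_0\ e_4)$, and hence all finitary permutations of the basis. It also contains $(e_2\gamma_1\ e_4)$ and $(e_3\gamma_2\ e_4)$. Conjugating by permutations, we get $(e_0\ e_1\gamma_r) \in \widehat N$ for $r = 1,2$. Therefore~$\widehat N$ contains
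\[
(e_0\ e_1)\,s = z \qquad \text{and} \qquad (e_0\ e_1\gamma_r)\,s = z\,\widehat\gamma_r.
\]
By~(b) it contains~$\widehat\gamma_r$, and then also $\widehat\gamma_r^{\,-1}$. Together with the permutations, these elements generate all units of~$J$. Finally, any $f \in J$ of degree~$d$ equals $gz^d$ for a unit~$g$: put $g(e_{i+d}) = f(e_i)$, and send $e_0,\ldots,e_{d-1}$ to representatives of the orbits missed by~$f$. So $\widehat N = J$.
\end{proof}

Proposition~\ref{P:Cofinal} transfers Lemmas \ref{L:Summand} and~\ref{L:TypeW} from~$W$ to~$S$. Every countable group embeds into a group with two generators~\cite{HNN}, so we have proved the following.

\begin{theorem}\label{T:Group}
For every countable group~$K$, there is a shelf~$S$ with two generators such that $\RR(S) \cong C_{0,\infty}$ and $H_k(K,\ZZ)$ is a direct summand of $H_{k+1}(S)$ for all $k \ge 0$.
\end{theorem}

For instance, $K = \ZZ/2\ZZ$ produces $2$-torsion in all positive even degrees.

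\begin{proof}[Proof of Theorem~C]
Take a wedge of Moore spaces whose $(k-1)$st homology group is~$A_k$ for every $k \ge 2$. By the Kan--Thurston theorem~\cite{KT}, every connected space has the integral homology of some group. Let~$K'$ be such a group for our wedge.

Group homology commutes with directed unions, and all the~$A_k$ are countable. So some countable subgroup $K_0 \subseteq K'$ induces a surjection in homology. Likewise, given a countable subgroup~$K_n$, some countable subgroup $K_{n+1} \supseteq K_n$ kills the kernel of $H_\bullet(K_n,\ZZ) \to H_\bullet(K',\ZZ)$. The union of the~$K_n$ is a countable group with the homology of~$K'$. Apply Theorem~\ref{T:Group} to it.
\end{proof}

\end{document}
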